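# The optimal rate of convergence of Schröder trees and conditioned Galton–Watson trees to the Brownian tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitman and Rizzolo proved that uniform trees from each of Schröder's four problems converge, after rescaling, to the Brownian continuum random tree. We show that the exact rate of convergence in the Gromov–Hausdorff–Prokhorov distance is $(\log n)/\sqrt n$. The upper bound follows from a Komlós–Major–Tusnády theorem for trees. For critical Galton–Watson trees with uniformly exponential offspring tails, conditioned on the number of leaves or of vertices, we couple the corresponding height process with a Brownian excursion with error $O(\log n)$.

## 1. Introduction

Let $\xi$ be an offspring law with mean $1$ and variance $\sigma^2>0$. Assume that, for some $\theta>0$ and $C<\infty$,

$$\sum_{y\ge0}e^{\theta y}\xi_{j+y}\le C\sum_{y\ge0}\xi_{j+y}\qquad\text{for all }j\ge0. \tag{U}$$

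This holds if $\xi$ has finite support, or if $\xi_j>0$ eventually and $\limsup\xi_{j+1}/\xi_j<1$.

Let $T_n$ be a $\xi$-Galton–Watson tree conditioned to have $n$ *counted* vertices, in one of two models:

- **(L)** the leaves are counted, and $\chi=\xi_0$;
- **(V)** all vertices are counted, and $\chi=1$.

We assume that the conditioning is possible for all large $n$. Let $v_1,\dots,v_n$ be the counted vertices in depth-first order, $v_0$ the root, and $|v|$ the height of $v$. Equip $T_n$ with the graph metric and the uniform probability on counted vertices.

Let $\mathcal T_{\mathbf e}$ be the Brownian tree coded by a standard Brownian excursion $\mathbf e$, and put $\kappa=2/(\sigma\sqrt\chi)$. As in [14], $d_{\rm GHP}$ is the infimum, over embeddings in a common space, of the maximum of the distance between roots, the Hausdorff distance and the Prokhorov distance.

### Previous results

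The convergence $n^{-1/2}T_n\to\kappa\mathcal T_{\mathbf e}$ is due to Aldous [2] in model (V). In model (L) it is due to Pitman and Rizzolo [14] under exponential moments, and to Rizzolo [15] and Kortchemski [10] under finite variance. There are extensions to stable laws [7, 10], double conditioning [8], prescribed degrees [3] and multitype trees [1]. These limit theorems give no rate.

The best general quantitative tool I know is due to Marckert and Mokkadem [11], and was adapted to leaves in [14]. It places the height process within $n^{1/4+\varepsilon}$ of a multiple of the Łukasiewicz walk. Walks admit logarithmic couplings with Brownian motion [6, 9], but this comparison limits the resulting rate for rescaled trees to $n^{-1/4+\varepsilon}$. The comparison can be avoided in special cases such as uniform plane trees, whose contour is itself a walk excursion. I know of no earlier logarithmic coupling for general offspring laws, and of no earlier determination of the optimal GHP rate.

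### New results

Given a coupling of $T_n$ and $\mathbf e$, put

$$\mathcal H_n=\sup_{0\le t\le1}\Big|\,|v_{\lceil nt\rceil}|-\kappa\sqrt n\,\mathbf e(t)\Big|,\qquad \mathcal G_n=\sqrt n\;d_{\rm GHP}\big(n^{-1/2}T_n,\kappa\mathcal T_{\mathbf e}\big).$$

**Theorem 1.** In either model there is $C=C(\xi)$ such that, for every large $n$, some coupling satisfies

$$\mathbb P\big(\mathcal H_n+\mathcal G_n>C(\log n+x)\big)\le e^{-x}\qquad\text{for all }x\ge0.$$

**Theorem 2.** Consider model (V), or model (L) with $\xi_1=0$. There is $c>0$ such that, for any couplings, $\mathbb P(\min(\mathcal H_n,\mathcal G_n)\ge c\log n)\to1$.

By [14, Theorem 1], uniform trees in Schröder's problems are instances of (L) with $\xi_1=0$. Their offspring laws satisfy (U). We therefore obtain the sharp form of the main theorem of [14].

**Corollary 3.** Let $T_n$ be uniform among the trees with $n$ leaves in any of Schröder's four problems. With respect to $d_{\rm GHP}$, the Lévy–Prokhorov distance and each $p$-Wasserstein distance ($1\le p<\infty$) between the laws of $n^{-1/2}T_n$ and $\kappa\mathcal T_{\mathbf e}$ are

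$$\Theta\big((\log n)/\sqrt n\big).$$

The same holds for uniform rooted labelled trees on $n$ vertices, by model (V) with Poisson offspring.

The four values of $\kappa$ are $2\sqrt2$, $2^{-1/4}(1+\sqrt2)$, $2\sqrt2$ and $2/\sqrt{4\log2-2}$. The second corrects the value in the arXiv text of [14]: that offspring law has variance $4\sqrt2-4$, not $4\sqrt2$.

### Method

We use the dyadic scheme of Komlós, Major and Tusnády [9], but reveal *distances in the tree*. For the Brownian tree these evolve like distances between Gaussian midpoints in $\mathbb R^3$ (Section 3). For the discrete tree they are not Markov, because the numbers of subtrees on the two sides of a path are dependent. Revealing those numbers would reintroduce the $n^{1/4}$ error. We keep them hidden and average over their conditional law (Section 4).

Constants depend only on $\xi$ and the model, and $n$ is large. For $\lambda\ge\log n$, an event is *$\lambda$-likely* if its probability is at least $1-n^Ce^{-\lambda}$.

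## 2. Skeletons

### 2.1 Forests

Let $S_j=X_1+\dots+X_j$ be the Łukasiewicz path of an infinite Galton–Watson forest, observed just after its $j$th counted vertex, as in [14]. The $X_j$ are i.i.d., centred and at least $-1$. They have span $1$, an exponential moment, and variance $\tau^2=\sigma^2/\chi$. Put $\mu=\sigma^2/2$, so that $\kappa=\tau/\mu$.

Let $q_j(F)$ be the probability that $F$ independent trees contain $j$ counted vertices in total. The Otter–Dwass formula and the local limit theorem give

$$q_j(F)=\frac Fj\,\mathbb P(S_j=-F)\quad(j\ge1),\qquad q_n(1)\ge cn^{-3/2}. \tag{1}$$

Since $X_1\ge-1$, Chernoff's bound gives $q_j(F)\le e^{-cF^2/m}$ whenever $j\le m$.

Let $\Lambda$ be the Cramér rate function of $-X_1$. It is analytic near $0$, with $\Lambda(x)=x^2/(2\tau^2)+O(x^3)$. Put $\Phi(F,j)=j\Lambda(F/j)$. Uniformly for $0\le F\le cj$ and large $j$,

$$\log\mathbb P(S_j=-F)=-\log(\tau\sqrt{2\pi j})-\Phi(F,j)+O(j^{-1/2}+F/j). \tag{2}$$

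This is the classical local large deviation estimate (see [12, Chapters VII–VIII]). It follows by tilting the steps to have mean $-F/j$ and applying the local limit theorem, whose error is uniform over small tilts.

### 2.2 Blocks and corners

Put $N=n+1$. Give the root of $T_n$ a new parent $u_0=u_N$. In model (V), also give each vertex of $T_n$ a new leftmost child, its *pendant leaf*. In both models the enlarged tree has $n$ leaves $u_1,\dots,u_n$, and $u_i$ is within distance $1$ of $v_i$.

A *block* is an interval $I=[a,b]$ with integers $0\le a<b\le N$. Let $P_I$ be the path from $u_a$ to $u_b$, and $d_I$ its length.

A partition of $[0,N]$ into blocks *marks* the $u_i$ indexed by endpoints. Its *skeleton* is the plane subtree spanned by the marked vertices. The other vertices of the skeleton are *inner*.

An inner vertex with $k$ skeleton children has $k+1$ *corners*: the gaps before, between and after these children. The *size* of a corner is the number of children belonging to $T_n$ that lie in it. The corner before a marked pendant leaf always has size $0$. A *decoration* of a skeleton is an assignment of corner sizes.

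Each corner faces one block, and $I$ faces one corner at each inner vertex of $P_I$. Let $F_I$ be the total size of these corners. The $F_I$ subtrees rooted there contain $n_I$ counted vertices. In model (L), $n_I=b-a-1$. In model (V) we subtract the number of unmarked pendant leaves in these corners, which is at most $d_I$. In both cases the skeleton determines $n_I$. The block $[0,N]$ has $d_I=0$, and by convention faces one corner of size $1$ at $u_0$.

By the branching property, a decorated skeleton for a partition into $p$ blocks has probability

$$\frac{\chi^{p-1}}{q_n(1)}\prod_{v\text{ inner}}\xi_{\deg v}\prod_Jq_{n_J}(F_J), \tag{3}$$

where $\deg v$ is the outdegree in $T_n$.

An inner vertex is *ordinary* if it has exactly one skeleton child and this child is not a pendant leaf. Otherwise it is *special*. A *run* is a maximal path of ordinary vertices. The two corner sizes at an ordinary vertex carry the weight

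$$\xi^*(y,y')=\xi_{y+y'+1}.$$

This is a probability law, and both of its marginals have mean $\mu$.

**Lemma 4.** For every block $I$ and $t>0$,

$$\mathbb P(d_I+F_I>t)\le n^C\exp\big(-c\min(t,t^2/|I|)\big).$$

In particular, it is $\lambda$-likely that $d_I\le C(\sqrt{|I|\lambda}+\lambda)$ for all blocks $I$.

*Proof.* Apply (3) with marks $0,a,b,N$. The skeleton consists of $P_I$ and a stem joining it to $u_0$. The stem is absent if $a=0$ or $b=N$.

The left corners of the stem have total size at most $n$. The total $\xi$-weight of the possible stems is therefore at most $Cn$, by the renewal theorem. There are at most three special vertices, each of total weight at most $\max(1,\mu)$. Given $d_I=d$, there are at most $d$ positions for the stem.

Under the normalized $\xi$-weights, $F_I$ dominates a sum of $d-4$ independent variables with the marginal law of $\xi^*$. Thus $F_I\ge\mu d/2$ except with probability $Ce^{-cd}$. Using $q_{n_I}(F_I)\le e^{-cF_I^2/|I|}$ and (1), the required probability is at most

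$$Cn^{5/2}\Big[t^2e^{-ct^2/|I|}+\sum_{d\ge t/2}d\big(e^{-cd}+e^{-cd^2/|I|}\big)\Big].$$

This gives the claim. ∎

### 2.3 The dyadic exploration

Put $m_k=N2^{-k}$. The dyadic blocks of level $k$ are $[\lfloor jm_k\rfloor,\lfloor(j+1)m_k\rfloor]$. We split each block $I$ into its children $I',I''$, level by level and from left to right, as long as $m_k$ exceeds a large constant.

Let $\operatorname{sp}(I)$ be the number of special vertices on $P_I$ just before $I$ is split. A *chain* is a sequence $I_0\supset I_1\supset\cdots$ with $I_k$ of level $k$.

**Lemma 5.** It is $\lambda$-likely that $\sum_k\operatorname{sp}(I_k)\le C\lambda$ for every chain.

*Proof.* We bound the sum by a functional of $S$. By (1) and a union bound, it suffices to control that functional for one chain and an unconditioned two-sided walk.

*Reduction to records.* Let $I=[a,b]$ have level $k$, put $m=m_k$, and let $o_I=\max_IS-\min_IS$. Read the walk forwards from $b$, or backwards from $a-1$. Call a time a *record* if the walk is at its running minimum and has not previously been more than $o_I+1$ below its starting value.

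If the leaves descending from an inner vertex are $u_l,\dots,u_r$, then

$$S_j\ge S_{l-1}\quad\text{and}\quad S_j>S_r\qquad(l\le j<r). \tag{4}$$

All but at most three special vertices on $P_I$ are branch points of the skeleton that are ancestors of exactly one of $u_a,u_b$. For those that are ancestors of $u_b$, we have $a<l\le b<r$, and (4) shows that $r$ is a forward record. For those that are ancestors of $u_a$, we have $l<a\le r<b$, and $l-1$ is a backward record.

Successive such records are separated by marks, and marks are at least $m/3$ apart. So an interval of length $\lceil m\rceil$ contains boundedly many of them.

In each direction, open a window of $\lceil m\rceil$ steps at the starting time. Whenever a window ends, open another at the first record at or after its end, if there is one. Then $\operatorname{sp}(I)$ is at most $C$ times the number of windows in the two directions.

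Fix a direction. For a window $W$, let $g_W$ be the positive part of the net descent in $W$, divided by $\sqrt m$ and capped at $1$. Windows start at stopping times, so their conditional means $\bar g_W$ are at least $c$, by the central limit theorem. The definition of a record gives

$$\sum_{W\text{ of level }k}g_W\le2+(o_{I_k}+1)/\sqrt{m_k}. \tag{5}$$

*Summing over levels.* Expand each $g_W-\bar g_W$ into Doob martingale differences, and add over all windows of the chain. Since $g_W$ is $m_k^{-1/2}$-Lipschitz in each step, the total difference at step $j$ is bounded by

$$\alpha_j(|X_j|+\mathbb E|X_1|),\qquad \alpha_j=\sum_{k\text{ with a window open at }j}m_k^{-1/2}.$$

The $\alpha_j$ are predictable and bounded. Since the $m_k$ are geometric, $\alpha_j^2\le C\sum m_k^{-1}$, with the sum over the same levels. Hence $\sum_j\alpha_j^2\le C\mathcal N$, where $\mathcal N$ is the total number of windows. For small fixed $t>0$, the exponential supermartingale gives

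$$\mathbb E\exp\Big(t\sum_W(\bar g_W-g_W)-Ct^2\mathcal N\Big)\le1.$$

Thus $\mathcal N\le C(\lambda+\sum_Wg_W)$ except with probability $e^{-\lambda}$.

Apply the same martingale bound, with the opposite sign, to the deterministic windows $I_k$ and the functions $o_{I_k}/\sqrt{m_k}$. These have bounded means, so $\sum_ko_{I_k}/\sqrt{m_k}\le C\lambda$ except with probability $e^{-\lambda}$. Now use (5). ∎

## 3. Gaussian preliminaries

Let $\gamma$ be the standard Gaussian law on $\mathbb R^3$, and $e_1$ the first basis vector.

### 3.1 Constructing the excursion

Let $W=\kappa\sqrt N\,\mathbf e$. For a dyadic interval $I=[s,t]\subset[0,1]$, put $\ell_I=W(s)+W(t)-2\min_IW$. We give dyadic intervals and the corresponding blocks the same labels. Put $\rho_k=\kappa\sqrt{m_k}/2$.

The next lemma is a form of Pitman's $2M-X$ theorem [13].

**Lemma 6.** The family $(\ell_I)$ can be generated from independent vectors $G_I\sim\gamma$ by setting $\ell_{[0,1]}=0$ and, for $I$ of level $k$,

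$$\ell_{I'}=\big|\rho_kG_I+\tfrac12\ell_Ie_1\big|,\qquad \ell_{I''}=\big|\rho_kG_I-\tfrac12\ell_Ie_1\big|. \tag{6}$$

The process $W$ is recovered by continuity from

$$W\big(\tfrac{s+t}2\big)=\max\big(W(s)+\ell_{I''},\,W(t)+\ell_{I'}\big)-\ell_I. \tag{7}$$

*Proof.* Identity (7) follows from the definition of $\ell$. For (6), scale so that $W=\mathbf e$, and put $p_t(x)=x(2\pi t^3)^{-1/2}e^{-x^2/2t}$.

Consider a partition with $j$ interior points. By the Markov property and the reflection principle, the values of $\mathbf e$ at these points and its minima between them have joint density $2^j\sqrt{2\pi}\prod_Ip_{|I|}(\ell_I)$.

Split an interval of length $t$ with $\ell_I=\ell$. Write $\ell_{I'}=x+z$ and $\ell_{I''}=\ell-x+z$. The new value and minimum are parametrized by $(x,z)\in[0,\ell]\times[0,\infty)$ with Jacobian $1$. So the conditional density of $(x,z)$ is

$$2p_{t/2}(x+z)\,p_{t/2}(\ell-x+z)/p_t(\ell).$$

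Put $h=\ell/2$, $s=h+z$, $x=h(1+v)$ and $\rho^2=t/4$. Then $(s,v)$ has density

$$\varphi(s,v)=\frac{s^2-h^2v^2}{\sqrt{2\pi}\,\rho^3}\exp\Big(-\frac{s^2-h^2+h^2v^2}{2\rho^2}\Big),\qquad s\ge h,\ |v|\le1. \tag{8}$$

For the first split, (8) holds with $h=0$ and an independent uniform $v$.

Now consider the spheroidal coordinates

$$\Big(sv,\ \sqrt{(s^2-h^2)(1-v^2)}\,(\cos\phi,\sin\phi)\Big)\in\mathbb R^3. \tag{9}$$

This point has squared norm $s^2-h^2+h^2v^2$ and distances $s\pm hv$ from $\mp he_1$. The volume element is $(s^2-h^2v^2)\,ds\,dv\,d\phi$. For uniform $\phi$, the point therefore has the law of $\rho G_I$, which proves (6). ∎

Identity (7) also holds in the discrete tree, with the heights of the $u_i$ in place of $W$ and with $d$ in place of $\ell$.

### 3.2 A coupling lemma

Let $|x|_\perp$ be the distance from $x$ to the axis $\mathbb Re_1$, and $\mathbb B_R$ the centred ball of radius $R$.

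**Lemma 7.** There are absolute constants $c,C$ with the following property. Let $a\ge b>0$ and $0<R\le c/b$. Put $r(x)=a+b|x|^2$ and $\eta(x)=r(x)(1+a+|x|)$. Suppose that, almost everywhere on $\mathbb B_R$,

$$(1-a/|x|_\perp)_+\,e^{-\eta(x)}\le f(x)\le(1+a/|x|_\perp)\,e^{\eta(x)}.$$

Let $\nu$ be a probability law with $|\nu(E)-\int_Ef\,d\gamma|\le\delta$ for all Borel $E\subset\mathbb B_R$. Suppose also that $\nu$ and $\gamma$ give $\mathbb B_{R/2}$ mass at least $1-\delta$. Then there is a coupling of $g\sim\nu$ and $G\sim\gamma$ with

$$\mathbb P\big(|g-G|>Cr(G)\big)\le3\delta.$$

*Proof.* Let $K$ be a large absolute constant, and take $c=1/(2K)$ and $C=4K$. By Strassen's theorem [16], it suffices to prove

$$\nu(E_1)+\gamma(E_2)\le1+\delta$$

for nonempty compact $E_1,E_2\subset\mathbb B_{R/2}$ such that $|x-y|>4Kr(y)$ for all $x\in E_1$ and $y\in E_2$.

Let $E_i^+$ be the union of the balls with centre $x\in E_i$ and radius $Kr(x)$. These two sets are disjoint, because $r$ is $1/(2K)$-Lipschitz on $\mathbb B_{R/2}$. They lie in $\mathbb B_R$, because $4Ka<R$. One of them, say $E^+$, has $\gamma(E^+)\le1/2$.

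Since $\gamma(\mathbb B_2)>1/2$, every $x\in E$ satisfies $Ka\le|x|+2$. Consequently, within any fixed multiple of $r(x)$ of such a point, $r$ and $1+|\cdot|$ vary by a factor $1+O(1/K)$. All points used below lie in this range. For large $K$ they belong to $E^+$ and to

$$\Omega=\{x\in\mathbb B_R:Ka\le4(1+|x|)\}.$$

Put $V(x)=r(x)(1+|x|)$, so that $\eta\le2V$ on $\Omega$. We use three operations.

1. The map $\Psi$ moves a point a distance $a$ directly away from the axis. It is injective off the axis and has Jacobian $1+a/|x|_\perp=(1-a/|\Psi x|_\perp)^{-1}$. On $\Omega$ it changes the logarithm of the Gaussian density by at most $2V$.

2. Let $\Theta x=(1-\vartheta)x$, where $\vartheta=64r(x)/(1+|x|)\le1/6$ on $\Omega$. Its radial derivative is at least $1-3\vartheta$, so it is injective on $\Omega$, with Jacobian at least $e^{-10\vartheta}$. It therefore multiplies Gaussian volume by at least
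$$\exp\big(\vartheta(|x|^2/2-10)\big)\ge\exp(16V-C_0a)$$
for an absolute $C_0$. To see the last inequality, treat $|x|\ge8$ and $|x|<8$ separately.

3. Let $A^t$ be the $t$-neighbourhood of a set $A$, with $t=2C_0a$. Gaussian isoperimetry [4] gives $\gamma(A^t)\ge e^{C_0a}\gamma(A)$ whenever $\gamma(A^t)\le1/2$.

If $E=E_1$, then

$$\int_Ef\,d\gamma\le\int_{\Psi E}e^{8V}d\gamma\le e^{C_0a}\gamma(\Theta\Psi E)\le\gamma\big((\Theta\Psi E)^t\big)\le1-\gamma(E_2).$$

If $E=E_2$, then

$$\gamma(E)\le e^{-C_0a}\gamma(E^t)\le\int_{\Theta(E^t)}e^{-8V}d\gamma\le\int_{\Psi\Theta(E^t)}f\,d\gamma\le1-\nu(E_1)+\delta.$$

Either case gives the required inequality. ∎

## 4. Coupling one split

Two blocks with disjoint interiors are *neighbours* if their paths share an edge. Let $I$ be a block of level $k$ that is about to be split, and put $m=m_k$ and $\rho=\rho_k$. Let $D_I$ be the largest $d_J$ among $I$ and its neighbours in the current partition. Define

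$$Y_I=1+\operatorname{sp}(I)+D_I^2/m.$$

**Proposition 8.** From the skeletons before and after the split, and independent randomness, one can construct a vector $G_I$ whose conditional law given the earlier skeleton is $\gamma$, and which satisfies

$$\Big|d_{I'}-|\rho G_I+\tfrac12d_Ie_1|\Big|+\Big|d_{I''}-|\rho G_I-\tfrac12d_Ie_1|\Big|\le C(Y_I+|G_I|^2) \tag{10}$$

with probability at least $1-n^Ce^{-cm}$.

*Proof.* Write $d,F,D,Y$ for $d_I,F_I,D_I,Y_I$, and use subscripts $1,2$ for $I',I''$.

The new marked leaf joins $P_I$ at distance $i$ from its left endpoint, by a new branch of length $z\ge1$. The pair $(i,z)$ determines the new skeleton. Put

$$h=d/2,\qquad u=i-h,\qquad s=h+z,$$

so that $d_1=s+u$ and $d_2=s-u$. In both models,

$$|n_1-m/2|+|n_2-m/2|+|n_I-m|\lesssim s,\qquad|n_1+n_2-n_I|\le z. \tag{11}$$

In model (V), the case $z=1$ is *exceptional*: the new mark is the pendant leaf of a vertex of $P_I$. In all other cases it lies in one of the $F$ subtrees facing $I$.

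We choose small constants $\varepsilon\gg\varepsilon_1\gg\varepsilon_2\gg\varepsilon_3$, in that order, and take $m$ large. In Steps 1–4, fix a possible old skeleton with all $d_J\le\varepsilon_1m$, and consider only $z\le\varepsilon_1m$. All relevant $n_J$ then lie in $[m/3,2m]$. Set

$$\alpha=m^{-1/2}+\frac{D+s}m,\qquad Y'=Y+\frac{z^2}m,\qquad\mathcal E=\frac{Y'}m\big(\sqrt m+|u|+z+Y'\big).$$

Each of $s/\sqrt m$, $s^2/m$, $\alpha s$ and $\alpha\sqrt m$ is $O(Y')$.

### Step 1. Truncated weights

Put $\psi_J(x)=\log\mathbb P(S_{n_J}=-\min(x,\lfloor\varepsilon m\rfloor))$. By (2),

$$|\psi_J(x+1)-\psi_J(x)|\le C\min(\varepsilon,\,m^{-1/2}+x/m), \tag{12}$$

with $C$ independent of $\varepsilon$.

Let $Z$ and $Z(i,z)$ be the sums of (3) over decorations of the old and the new skeleton. The conditional law of $(i,z)$ is $\pi(i,z)=Z(i,z)/Z$. Replace each $q_{n_J}(F_J)$ by $(F_J/n_J)e^{\psi_J(F_J)}$ to define $\hat Z$, $\hat Z(i,z)$ and $\hat\pi(i,z)=\hat Z(i,z)/\hat Z$.

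Put $\Xi=\psi_1(F_1)+\psi_2(F_2)-\psi_I(F)$. Call a law on decorations of the new skeleton *admissible* if it is proportional to

$$\Gamma\,e^{\psi_I(F)+t\Xi}\prod_v\xi_{\deg v}\prod_{J\ne I}F_Je^{\psi_J(F_J)},\qquad t\in[0,1],\quad\Gamma\in\{1,F,F_1F_2\}. \tag{13}$$

Here $J$ ranges over the other old blocks. We also allow the old skeleton, with $t=0$ and $\Gamma\in\{1,F\}$; in that case take $z=1$ in $\alpha$. Each corner enters at most one linear factor of (13) and at most two of the functions $\psi$.

### Step 2. Moments under admissible laws

Given all other corners, a corner size $y$ that is not forced to vanish has weights $\xi_{j+y}(f+y)e^{\psi(y)}$. Here $f\ge0$ is an integer, $\psi$ is $C\varepsilon$-Lipschitz, and the linear factor may be absent. If $f=0$, replace $y$ by $y-1$ to reduce to $f=1$. For $f\ge1$ we have $1\le(f+y)/f\le1+y$.

It follows from (U), for small $\varepsilon$, that $\mathbb E[e^{\theta y/2}\mid\text{other corners}]\le C$. By successive conditioning, any sum $U$ of $k$ corner sizes satisfies

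$$\mathbb Ee^{\theta U/2}\le C^k,\qquad\|U\|_p\le C_pk. \tag{14}$$

In particular, for small $\varepsilon_1$, each of $F,F_1,F_2,F_J$ exceeds $\varepsilon m$ with probability at most $e^{-cm}$.

**Claim.** If the $k$ corners face $I$ or its children, and belong to at most $j$ special vertices and runs, then

$$|\mathbb EU-\mu k|\lesssim j+\alpha k,\qquad\|U-\mu k\|_2\lesssim\sqrt k+j+\alpha k. \tag{15}$$

We prove this by resampling one vertex, in the spirit of [5]. By (14), the special vertices contribute $O(j)$. Let $v$ be an ordinary vertex carrying one of the $k$ corners, in a run of $o$ vertices. Condition on the corners at all other vertices.

Relative to $\xi^*$, the sizes $(y,y')$ at $v$ have weight $(f+y)(f'+y')e^{\psi(y,y')}$, where $\psi(0,0)=0$ and either linear factor may be absent. Divide the linear factors by $\max(f,1)$ and $\max(f',1)$. The weight is then at most $(1+y)(1+y')e^{C\varepsilon(y+y')}$. It is at least $e^{-C\varepsilon(y+y')}$ on its support, which is one of four fixed sets. So the conditional moments of $y,y'$ are bounded.

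Let $Q$ be the sum of those of $F,F_1,F_2,F_J$ that involve $v$, with the corners at $v$ set to zero. Put

$$\beta_v=m^{-1/2}+\frac Qm+\frac1{1+f}+\frac1{1+f'},$$

omitting the terms of absent factors. If $\beta_v$ is small, (12) shows that the weight is

$$1+O\big(\beta_v(1+y+y')^4e^{C\varepsilon(y+y')}\big).$$

Hence, whether or not $\beta_v$ is small, $y$ and $y'$ have conditional means $\mu+O(\beta_v)$.

Any other old block that faces $v$ is a neighbour of $I$. So (14) gives $\|Q\|_2\lesssim D+s$.

To bound the last two terms of $\beta_v$, assume $o\ge2$ and condition on the corners outside the run. Let $\Sigma,\Sigma'$ be the total sizes on its two sides. With the same normalization, the weight of the run is at least $e^{-C\varepsilon o}$ on $\{1\le\Sigma,\Sigma'\le Co\}$. This event has $(\xi^*)^{\otimes o}$-probability at least $c$. Thus the density of the run relative to $(\xi^*)^{\otimes o}$ is at most

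$$C(1+\Sigma)(1+\Sigma')e^{C\varepsilon(o+\Sigma+\Sigma')}.$$

For small $\varepsilon$, Cauchy–Schwarz and Chernoff's bound now give $\mathbb P(f\le\mu o/2)\le Ce^{-co}$, and likewise for $f'$. Therefore $\|\beta_v\|_2\lesssim\alpha+1/o$, and

$$\sum_v\|\beta_v\|_2\lesssim j+\alpha k.$$

This proves the first bound in (15). For the second, let $\zeta_v$ be the contribution of $v$ to $U-\mu k$, and let $\zeta$ be the sum over ordinary vertices. Conditioning in each cross term gives

$$\mathbb E\zeta^2=\sum_v\mathbb E\zeta_v^2+\sum_v\mathbb E[\zeta_v(\zeta-\zeta_v)]\lesssim k+(j+\alpha k)(1+\|\zeta\|_2).$$

This proves the claim.

### Step 3. A local formula for $\hat\pi$

Put $A=F_1+F_2-F$ and $B=F_1-F_2$. Let a tilde denote the deviation of $F,F_j,A,B$ from $\mu d,\mu d_j,2\mu z,2\mu u$, respectively. By (15), all these deviations have $L^2$ norm $O(\sqrt s+Y')$ and mean $O(Y')$.

Up to an additive constant, $A$ is the sum of the corner sizes on the new branch. That branch has at most one run and one special vertex, so $|\mathbb E\tilde A|\lesssim1+\alpha z$. Expanding the products gives

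$$\mathbb E[2FA+A^2+B^2]=4\mu^2(dz+z^2+u^2)+O\big(s+(z+|u|)Y'+Y'^2\big). \tag{16}$$

Let $M=s+F+F_1+F_2$. When $F,F_1,F_2\le\varepsilon m$, we have

$$\Phi(F_1,n_1)+\Phi(F_2,n_2)-\Phi(F,n_I)=\frac{2FA+A^2+B^2}{2\tau^2m}+O\Big(\frac{(|A|+|B|+z)M^2}{m^2}+\frac{M^4}{m^3}\Big). \tag{17}$$

To check this, write $\Phi(F,n_I)=2\Phi(F/2,n_I/2)$ and note that $F_j-F/2=(A\pm B)/2$. Make three replacements.

- Replace $n_1,n_2$ by $n_I/2$, using Taylor's formula and (11). The derivatives $\partial_j\Phi$, $\partial_F\partial_j\Phi$ and $\partial_j^2\Phi$ are $O(M^2/m^2)$, $O(M/m^2)$ and $O(M^2/m^3)$.
- Replace $\Lambda$ by its quadratic part. The remainder has derivative $O(x^2)$, so this costs $O((|A|+|B|)M^2/m^2)$.
- Replace $n_I$ by $m$ in the resulting quadratic form. This costs at most the same amount.

By (14) and Cauchy–Schwarz, the error in (17) has expectation $O(\mathcal E)$. The event that one of $F,F_1,F_2$ exceeds $\varepsilon m$ contributes $O(1/m)$ to the expectations in question, again by (14). Since $dz+z^2=s^2-h^2$, equations (2), (11), (16) and (17) give

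$$\mathbb E\,\Xi=-\log\big(\tau\sqrt{2\pi m/4}\big)-\frac{s^2-h^2+u^2}{2\rho^2}+O(\mathcal E) \tag{18}$$

under every admissible law on the new skeleton.

By (14) and (15), we also have $|\mathbb E\tilde F_j|\lesssim Y+\alpha d_j$ and $\|\tilde F_j\|_2\lesssim\sqrt{d_j}+\min(d_j,Y+\alpha d_j)$. Hence

$$\mathbb E[F_1F_2]=\mu^2d_1d_2+O(Ys+\alpha d_1d_2)=\mu^2\big(s^2-u^2+O(Ys)\big)e^{O(\alpha)}. \tag{19}$$

The last step uses that $\alpha$ is small when $\varepsilon_1$ is small.

Let $y_i$ be the size of the $i$th old corner facing $I$. Under the admissible law on the old skeleton with $\Gamma=1$, put $\omega_i=\mathbb Ey_i/\mathbb EF$. These numbers sum to $1$. By (15), $\sum_{j\le i}\mathbb Ey_j=\mu i+O(Y)$ and $\mathbb EF=\mu d+O(Y)$. Thus

$$d\sum_{j\le i}\omega_j=i+O(Y). \tag{20}$$

This is trivial if $d\le CY$ and follows by division otherwise. At the first split, $i=d=0$ and $\omega_0=1$.

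Write $\mathbb E_t$ for expectation under (13), with $\Gamma$ fixed. For every nonnegative $U$,

$$\mathbb E_0[Ue^\Xi]=\mathbb E_1[U]\exp\int_0^1\mathbb E_t\Xi\,dt. \tag{21}$$

In a nonexceptional split, a new decoration consists of an old decoration, a choice of one of the $y_i$ children, and the corner sizes on the new branch. The $\xi$-weights on the new branch sum to $1$. Therefore, with $\Gamma=1$,

$$\hat\pi(i,z)=\chi\,\frac{n_I}{n_1n_2}\,\omega_i\,\mathbb E_0[F_1F_2e^\Xi].$$

Use (18), (19), (21) and $\chi\tau^2=2\mu$ to obtain

$$\hat\pi(i,z)=2\omega_i\,\frac{s^2-u^2+O(Ys)}{\sqrt{2\pi}\,\rho^3}\exp\Big(-\frac{s^2-h^2+u^2}{2\rho^2}+O(\mathcal E)\Big). \tag{22}$$

In an exceptional split, old and new decorations correspond bijectively, and $F=F_1+F_2$. With $\Gamma=F$,

$$\hat\pi(i,1)=\frac{n_I}{n_1n_2}\,\mathbb E_0\Big[\frac{F_1F_2}Fe^\Xi\Big].$$

By (14), $\mathbb E_1[F_1F_2/F]\le\mathbb E_1\min(F_1,F_2)\lesssim d_1d_2/d$. Hence

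$$\hat\pi(i,1)\le\frac{C(s^2-u^2)}{d\rho^3}\exp\Big(-\frac{s^2-h^2+u^2}{2\rho^2}+C\mathcal E\Big). \tag{23}$$

### Step 4. Lifting to $\mathbb R^3$

We spread each atom $(i,z)$ over points $(\hat s,v)\in[h,\infty)\times[-1,1]$. Divide $[-1,1]$ into consecutive intervals of lengths $2\omega_i$. For a nonexceptional atom, take $v$ uniform in the $i$th interval. In model (L), take $\hat s$ uniform in $[s-1,s]$.

In model (V), for an exceptional atom, take $v$ uniform in the $i$th of $d$ equal subintervals of $[-1,1]$. Then $|hv-u|\le1$. By (23), the exceptional part of $\hat\pi$ gives $v$ a density $f_1(v)\le C_1\varphi(h+1,v)e^{C\mathcal E}$. Put

$$t(v)=\min\big(C_1,\ f_1(v)/\varphi(h+1,v)\big).$$

Spread this mass uniformly over $\hat s\in[h,h+t(v)]$. Its density there is $\varphi(h+1,v)e^{O(\mathcal E)}$. For $z\ge2$, take $\hat s$ uniform in $h+t(v)+[z-2,z-1]$. At the first split there is no exceptional mass, and $t=0$.

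In both models the cells do not overlap, and they cover the region $h\le\hat s\le h+\varepsilon_1m/2$. By (20),

$$|\hat s-s|\le C,\qquad|hv-u|\le CY. \tag{24}$$

Replacing $(s,u)$ by $(\hat s,hv)$ in (22) changes the polynomial by $O(Ys)$ and the exponent by $O(\mathcal E)$. So the spread version of $\hat\pi$ has density

$$\varphi(\hat s,v)\Big(1+O\Big(\frac{Y}{\hat s-h|v|}\Big)\Big)e^{O(\mathcal E)}. \tag{25}$$

Here we used $s\lesssim\hat s$. This can fail only when $h=0$ and $\hat s<1$. In that case $F_1=0$, the density vanishes, and (25) still holds.

Choose a uniform angle, and let $\rho g$ be the point (9) with coordinates $(\hat s,v)$. Its distance to the nearer of $\pm he_1$ is $\hat s-h|v|$, which is at least $\rho|g|_\perp$. Also

$$\max(|hv|,\hat s-h)\le\rho|g|\le\hat s.$$

It follows that $|u|+z\lesssim\rho|g|+Y$ and $Y'\lesssim Y+|g|^2$. On the ball $|g|\le R:=\varepsilon_2\rho$, we get

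$$\mathcal E\lesssim\frac{Y+|g|^2}\rho\Big(1+|g|+\frac Y\rho\Big).$$

Thus the image of $\hat\pi$ has a density $f$ with respect to $\gamma$ that satisfies the bounds of Lemma 7, with $a=CY/\rho$ and $b=C/\rho$. We choose $\varepsilon_2$ so that the cells cover $\mathbb B_R$ and $bR\le c$.

### Step 5. Removing the truncation

Consider the event that $d_J+F_J\le\varepsilon_3m$ for all blocks before and after the split. By Lemma 4, it fails with probability at most $\delta^2$, for some $\delta=n^Ce^{-cm}$. We may enlarge $\delta$ within this form, and may assume that it is small, since otherwise there is nothing to prove.

Outside a set of old skeletons of probability $\delta$, this event has conditional probability at least $1-\delta$. Fix such a skeleton. Steps 1–4 apply to it.

Let $Z^\circ$ and $Z^\circ(i,z)$ be the sums restricted to decorations in which all of $F,F_J$, and for the new skeleton also $F_1,F_2$, are at most $\varepsilon m$. Truncation does not affect these sums. By the choice of skeleton,

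$$Z^\circ\ge\sum_{i,\ z\le\varepsilon_1m}Z^\circ(i,z)\ge(1-\delta)Z.$$

By (14), with $\Gamma=F$ and with $\Gamma=F_1F_2$, $t=1$,

$$Z^\circ\ge(1-\delta)\hat Z,\qquad Z^\circ(i,z)\ge(1-\delta)\hat Z(i,z).$$

Hence $\pi$ and $\hat\pi$, the latter restricted to $z\le\varepsilon_1m$, differ by $O(\delta)$ in total variation.

Apply the randomization of Step 4 to the true pair $(i,z)$, defining $g$ arbitrarily if $z>\varepsilon_1m$. Its law $\nu$ is within $O(\delta)$ of $f\gamma$. Since $\rho|g|\le\hat s$, choosing $\varepsilon_3$ small gives $\nu(\mathbb B_{R/2})\ge1-\delta$. Also $\gamma(\mathbb B_{R/2})\ge1-e^{-cm}$.

Lemma 7 provides $G_I\sim\gamma$ with $\rho|g-G_I|\le C(Y+|G_I|^2)$, except with probability $O(\delta)$. Since $|\rho g\pm he_1|=\hat s\pm hv$, (24) gives (10). On the excluded skeletons, sample $G_I$ independently. ∎

## 5. Proof of Theorem 1

Apply Proposition 8 at every split, with fresh auxiliary randomness. The current skeleton determines all earlier ones. So, given that skeleton, the earlier Gaussian vectors are independent of the tree. It follows that the $G_I$ are independent with law $\gamma$.

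Add independent Gaussian vectors at all finer levels, and define $W=\kappa\sqrt N\,\mathbf e$ by Lemma 6. This is the coupling.

Fix $\lambda\ge\log n$ and a large constant $K$. Let $k_*$ be the last level with $m_{k_*}\ge K\lambda$, or $0$ if there is none. It is $\lambda$-likely that the conclusions of Lemmas 4 and 5 hold and that (10) holds at all levels $k<k_*$.

It is also $\lambda$-likely that

$$\sum_{J\in\mathcal F}|G_J|^2\le C(|\mathcal F|+\lambda) \tag{26}$$

for every finite family $\mathcal F$ of dyadic intervals that is closed under taking parents. Indeed, there are at most $4^j$ such families of size $j$, and $\mathbb Ee^{|G_J|^2/4}<\infty$. We work on the intersection of these events.

**Distances.** Put $\Delta_I=|d_I-\ell_I|$, and let $\Delta_*$ be the maximum over chains of $\sum_{k\le k_*}\Delta_{I_k}$. By (6) and (10),

$$\max(\Delta_{I'},\Delta_{I''})\le\tfrac12\Delta_I+C(Y_I+|G_I|^2). \tag{27}$$

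Fix a chain. Let $\mathcal F$ consist, for each $k<k_*$, of $I_k$, its neighbours of level $k$, and the children of all these blocks.

An edge with descendant leaves $u_l,\dots,u_r$ lies on $P_J$ exactly when $J$ contains just one of $l-\frac12$ and $r+\frac12$. So parents of neighbours are equal or are neighbours, and $\mathcal F$ is closed under taking parents.

The block on the other side of $P_{I_k}$ changes only at special vertices. Thus $I_k$ has at most $\operatorname{sp}(I_k)+1$ neighbours of level $k$. By Lemma 5, $|\mathcal F|\le C\lambda$.

Let $M_k$ be the maximum of $\ell_J/\sqrt{m_k}$ over the members of $\mathcal F$ of level $k$. Then $M_0=0$, and (6) gives

$$M_{k+1}\le2^{-1/2}M_k+C\max_{J\in\mathcal F\text{ of level }k}|G_J|.$$

By (26), $\sum_kM_k^2\le C\lambda$.

Every block in the definition of $D_{I_k}$ belongs to $\mathcal F$ and has level $k$ or $k+1$. Therefore

$$D_{I_k}\le\sqrt{m_k}\,(M_k+M_{k+1})+\min(D_{I_k},\Delta_*).$$

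Lemma 4 gives $D_{I_k}\le C\sqrt{m_k\lambda}$. Hence

$$\sum_{k<k_*}\frac{D_{I_k}^2}{m_k}\le C\lambda+C\Delta_*\sum_{k<k_*}\sqrt{\lambda/m_k}\le C\lambda+CK^{-1/2}\Delta_*.$$

Together with Lemma 5 and (26), this shows that

$$\sum_{k<k_*}\big(Y_{I_k}+|G_{I_k}|^2\big)\le C\lambda+CK^{-1/2}\Delta_*, \tag{28}$$

with $C$ independent of $K$. Sum (27) along the chain and maximize over chains to get $\Delta_*\le C\lambda+CK^{-1/2}\Delta_*$. Now fix $K$ large. Then $\Delta_*\le C\lambda$, and the sum in (28) is $O(\lambda)$ for every chain.

**Heights.** Let $H_i$ be the distance from $u_0$ to $u_i$. Let $\operatorname{err}(I)$ be the larger value of $|H_{\lfloor Nt\rfloor}-W(t)|$ at the two endpoints of $I$. By (7), its discrete version and (27),

$$\operatorname{err}(I_{k+1})\le\operatorname{err}(I_k)+C\big(\Delta_{I_k}+Y_{I_k}+|G_{I_k}|^2\big).$$

The error is therefore $O(\lambda)$ at all endpoints of level $k_*$.

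Since $m_{k_*}<2K\lambda$, Lemma 4 bounds the oscillation of $H$ in each block of that level by $C\lambda$. The same bound for $W$ is $\lambda$-likely, as is $\max\mathbf e\le C\sqrt\lambda$, because $\mathbf e$ has the law of the norm of a three-dimensional Brownian bridge. Replacing $\sqrt N$ by $\sqrt n$ and $\lfloor Nt\rfloor$ by $\lceil nt\rceil$ then costs $O(\lambda)$. So $\mathcal H_n\le C\lambda$.

**GHP distance.** By Lemma 4, consecutive leaves $u_j,u_{j+1}$ are within distance $C\lambda$. Every vertex lies on a path $P_{[j,j+1]}$, so it is within $C\lambda$ of a counted vertex. Moreover,

$$d(u_i,u_j)=H_i+H_j-2\min_{i\le l\le j}H_l+O(\lambda).$$

Pair the point of $\kappa\sqrt n\,\mathcal T_{\mathbf e}$ coded by $t$ with $v_{\lceil nt\rceil}$. Give each remaining vertex the partners of a nearest counted vertex. This correspondence pairs the roots, has distortion $O(\lambda)$, and supports a coupling of the two probability measures. Hence $\mathcal G_n\le C\lambda$.

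We have shown that $\mathbb P(\mathcal H_n+\mathcal G_n>C\lambda)\le n^Ce^{-\lambda}$ for all $\lambda\ge\log n$, under a coupling that does not depend on $\lambda$. Taking $\lambda=C\log n+x$ finishes the proof. ∎

## 6. Proof of Theorem 2

The only property of $T_n$ that we use is the following: a vertex with a descendant $r$ generations later has at least $r$ counted descendants.

Let $r=\lfloor c\log n\rfloor$, and now put $W(t)=\kappa\sqrt n\,\mathbf e(t/n)$ for $t\in[0,n]$. Place consecutive intervals of length $r/2$ in $[n/3,2n/3]$. Call such an interval a *spike* if the value of $W$ at its midpoint exceeds both endpoint values by more than $7r$.

For Brownian motion with variance parameter $\kappa^2$, these events are independent and have probability at least $e^{-Cr}$. This is at least $n^{-1/4}$ if $c$ is small. There are then more than $n^{2/3}$ spikes with probability tending to $1$. The same holds for $W$, since the increment process of $\mathbf e$ on $[1/3,2/3]$ is absolutely continuous with respect to Brownian motion. We work on this event.

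**Heights.** Suppose that $\mathcal H_n<r$. A spike gives indices $a<j<b$ with $b-a\le r/2+1$ and $|v_j|>\max(|v_a|,|v_b|)+5r$. The ancestor of $v_j$ at distance $r$ has at least $r$ counted descendants. Their indices form an interval strictly between $a$ and $b$, which is impossible.

**GHP distance.** Suppose that $\mathcal G_n<r$. Embed $T_n$ and the tree coded by $W$ in a common space so that the root distance and the Hausdorff distance are less than $r$. With both measures scaled to total mass $n$, we may also arrange that every set $E\subset T_n$ satisfies

$$\#\{\text{counted vertices in }E\}\le\text{Brownian mass of }E^r+r\sqrt n, \tag{29}$$

where $E^r$ is the $r$-neighbourhood of $E$.

For a spike $J$, let $p$ be the point coded by its midpoint, and choose $v\in T_n$ within distance $r$ of $p$. Then $|v|\ge|p|-2r>r$. Let $E_J$ be the set of descendants of the ancestor of $v$ at distance $r$. It contains at least $r$ counted vertices.

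Let $y$ be a point of the Brownian tree within distance $r$ of some $x\in E_J$. In either tree, the last common ancestor of two points has height $|x\wedge v|=(|x|+|v|-d(x,v))/2$. Each of these three distances changes by at most $2r$ when we pass to the other tree. Thus

$$|y\wedge p|\ge|x\wedge v|-3r\ge|p|-6r.$$

Every time coding $y$ must therefore lie in the interior of $J$. It follows that the sets $E_J$ are disjoint, and that each $E_J^r$ has Brownian mass at most $r/2$.

If there are $M$ spikes, applying (29) to $\bigcup_JE_J$ gives $Mr\le Mr/2+r\sqrt n$. So $M\le2\sqrt n$, which contradicts $M>n^{2/3}$ for large $n$. ∎
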